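# WEYL OPERATORS IN FOCK SPACE AS SERIES OF ANTI-WICK OPERATORS

Claude

*Autonomous unpublished manuscript*

### (A short proof of the infinite dimensional Calderón-Vaillancourt theorem)

**ABSTRACT.** Amour, Jager and Nourrigat constructed bounded Weyl operators in Fock space as norm limits of hybrid Weyl-anti-Wick operators. We give a short proof of their theorem. The Taylor remainder of a Gaussian smoothing is an average of modulations of the same Gaussian. Applied to each coordinate, this fact expresses the hybrid operators as partial sums of a single series, whose terms are averages of anti-Wick operators multiplied by unitary operators. Boundedness and convergence are read off from the series. The bound obtained is $M\prod_j(1+h\varepsilon_j^2/2)^2$. It holds for all $h>0$ and uses two derivatives in each variable.

2020 Mathematics Subject Classification: Primary 35S05; Secondary 28C20, 47G30, 81S30.

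## 1. Introduction.

The Weyl quantization of a bounded function $F$ on $\mathbb R^n\times\mathbb R^n$, with parameter $h>0$, is given in the sense of distributions by
$$(Op_h^{weyl}(F)\varphi)(u)=(2\pi h)^{-n}\int_{\mathbb R^{2n}}e^{\frac ih(u-v)\cdot\xi}F\Big(\frac{u+v}2,\xi\Big)\varphi(v)\,dv\,d\xi,\qquad\varphi\in\mathcal S(\mathbb R^n).\tag{1.1}$$
Calderón and Vaillancourt [C-V] showed that enough bounded derivatives of the symbol make such an operator bounded in $L^2(\mathbb R^n)$. Amour, Jager and Nourrigat [A-J-N1] found a form of this estimate which survives when $\{1,\dots,n\}$ is replaced by a countable set $\Gamma$. This article gives a simpler proof of their result. In finite dimension it yields the following statement.

**Theorem 1.1.** *Suppose that, whenever all $\alpha_j,\beta_j\le2$, the derivative $\partial_x^\alpha\partial_\xi^\beta F$ exists, is continuous on $\mathbb R^{2n}$ and is bounded in modulus by $M\prod_j\varepsilon_j^{\alpha_j+\beta_j}$. Then, for every $h>0$,*
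$$\Vert Op_h^{weyl}(F)\Vert_{\mathcal L(L^2(\mathbb R^n))}\le M\prod_{j=1}^n\Big(1+\frac{h\varepsilon_j^2}2\Big)^2.\tag{1.2}$$

In infinite dimension, the configuration space and the symbols are those of [A-J-N1].

**Definition 1.2.** *Fix positive numbers $(b_j)_{j\in\Gamma}$ such that $\sum_j\int_{\delta b_j}^\infty e^{-t^2/2}dt<\infty$ for all $\delta>0$. For $E\subseteq\Gamma$, $B(E)$ is the Banach space of real families $(x_j)_{j\in E}$ such that $x_j/b_j$ tends to $0$ at infinity, with the norm $\sup_j|x_j|/b_j$.*

**Definition 1.3.** *Let $M>0$ and $\varepsilon_j\ge0$ $(j\in\Gamma)$. A function $F$ on $B(\Gamma)^2$ satisfies $H_m(M,\varepsilon)$ if, for all finitely supported multi-indices with $0\le\alpha_j,\beta_j\le m$, the derivative $\partial_x^\alpha\partial_\xi^\beta F$ exists, is continuous and satisfies (with $0^0=1$)*
$$|\partial_x^\alpha\partial_\xi^\beta F|\le M\prod_j\varepsilon_j^{\alpha_j+\beta_j}.$$

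For a finite set $\Lambda\subseteq\Gamma$, the hybrid operator $Op_h^{hyb,\Lambda}(F)$ quantizes the variables of $\Lambda$ by the Weyl rule and the others by the anti-Wick rule. The main theorem of [A-J-N1] (Theorem 5.4 there) assumes either $H_2(M,\varepsilon)$ with $\sum\varepsilon_j<\infty$, or $H_4(M,\varepsilon)$ with $\sum\varepsilon_j^2<\infty$. It states that the hybrid operators converge in norm as $\Lambda$ increases to $\Gamma$, to a limit independent of the exhaustion. For $0<h\le1$, the norm of the limit is at most
$$M\prod_{j\in\Gamma}(1+225\pi K_2\sqrt h\,\varepsilon_j),\qquad\text{respectively}\qquad M\prod_{j\in\Gamma}(1+225\pi K_4h\,\varepsilon_j^2),\tag{1.3}$$
where $K_2=\sup_j\max(1,\varepsilon_j^3)$ and $K_4=\sup_j\max(1,\varepsilon_j^6)$. Theorem 3.2 below contains both cases, with $5/4$ in place of $225\pi$.

The simplest earlier proof known to us is due to the same authors. It appears in [A-J-N2] in finite dimension and is carried over to Wiener spaces in [A-J-N3]. These papers already show that $H_2(M,\varepsilon)$ and $\sum\varepsilon_j^2<\infty$ suffice, with the constant $81\pi$. Their argument starts from the decomposition
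$$I=\prod_j\big(e^{\frac h4\Delta_j}+(I-e^{\frac h4\Delta_j})\big),\qquad \Delta_j=\partial_{x_j}^2+\partial_{\xi_j}^2,$$
and then proves a Calderón-Vaillancourt estimate for each term by Unterberger's method [U]. This involves a coherent state representation of the hybrid operators, integrations by parts producing $9^{|E|}$ derivatives for each set $E$ of sites, and Schur's lemma. A last step uses three different expressions of $I-e^{\frac h4\Delta_j}$ to extract a factor $\varepsilon_j^2$ from each of those derivatives.

Here these steps are replaced by an exact formula,
$$Op_h^{hyb,\Lambda}(F)=\sum_{A\subseteq\Lambda\times\{1,2\}}\Big(-\frac h2\Big)^{|A|}\int U_w\,Op_h^{AW}(e^{-iw\cdot X}D_AF)\,U_w\,d\nu_A(w).\tag{1.4}$$
In it, $A$ is a set of real coordinates, $D_A$ differentiates twice in each of them, $U_w$ is unitary and $\nu_A$ is a probability measure. The terms do not depend on $\Lambda$. The only operator estimate needed is $\Vert Op_h^{AW}(G)\Vert\le\sup|G|$, which is the Cauchy-Schwarz inequality. In particular, no finite dimensional Calderón-Vaillancourt theorem is used.

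Several ideas in the proof come from earlier work.

- The expansion over subsets, with the anti-Wick operator as first term, is that of [A-J-N1].
- Comparing the two quantizations by Taylor's formula is classical (see [LER], Section 2.4), as are the two identities of Lemma 5.1 (see [FO]).
- Representing an operator exactly by bounded derivatives of its symbol goes back to Cordes [C] and Kato [K], who use trace class operators. Dereziński and Karczmarczyk [D-K] obtain explicit finite dimensional constants in this way, from the trace norms of Gaussian operators.
- Decomposing a symbol into modulated smooth pieces underlies Sjöstrand's class [SJ], [GR]. Convolutions with modulated Gaussians are used for that class in [A-L-N].

What we have not found in the literature is the use of Lemma 4.1, which keeps the same Gaussian in the remainder as in the main term, and the resulting formula (1.4).

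Section 2 recalls the standard notions. Section 3 defines the hybrid operators and states the main theorem. The proof occupies Sections 4 and 5. Section 6 checks that the definitions and bounds match those of [A-J-N1].

## 2. Fock spaces and Segal Bargmann transform.

From now on $h>0$ is fixed, and $\Gamma$ may be finite or countably infinite. Scalar products are linear in the first variable, and $\Vert G\Vert_\infty=\sup|G|$.

*A. Gaussian measures.*

For $E\subseteq\Gamma$, let $\mu_E$ be the probability measure under which the coordinates $x_j,\xi_j$ $(j\in E)$ are independent centered Gaussian variables of variance $h$. By the Borel-Cantelli lemma and Definition 1.2, it is carried by $B(E)^2$. It is a Borel measure on this separable space, whose Borel $\sigma$-algebra is generated by the coordinates. One has $\mu_\Gamma=\mu_E\otimes\mu_{E^c}$.

*B. The Segal Bargmann transform.*

Let $\mathcal H(E)$ be the symmetric Fock space over $\ell^2(E,\mathbb C)$. Its orthonormal basis of occupation numbers $(e_\alpha)$ is indexed by the finitely supported maps $\alpha:E\to\mathbb N$. The Segal Bargmann transform is given by
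$$V_Ee_\alpha=\prod_{j\in E}\frac{\zeta_j^{\alpha_j}}{\sqrt{\alpha_j!}},\qquad\zeta_j=\frac{x_j-i\xi_j}{\sqrt{2h}}.\tag{2.1}$$
These monomials are orthonormal, so $V_E$ is an isometry from $\mathcal H(E)$ into $L^2(B(E)^2,\mu_E)$. Splitting $\alpha$ gives $\mathcal H(\Gamma)=\mathcal H(E)\otimes\mathcal H(E^c)$ and $V_\Gamma=V_E\otimes V_{E^c}$.

Let $\Lambda$ be finite, with $n$ elements. As usual, $\mathcal H(\Lambda)$ is identified with $L^2(\mathbb R^\Lambda)$, and the $e_\alpha$ with the Hermite functions:
$$\sum_\alpha\frac{z^\alpha}{\sqrt{\alpha!}}\,e_\alpha(u)=(\pi h)^{-n/4}\exp\Big(-\frac{|u|^2}{2h}+\sqrt{\frac2h}\,z\cdot u-\frac{z\cdot z}2\Big).$$
For $X=(x,\xi)$ and $z=(x+i\xi)/\sqrt{2h}$, the right side equals $e^{|X|^2/4h}\Psi_X(u)$, where
$$\Psi_X(u)=(\pi h)^{-n/4}e^{-\frac{|u-x|^2}{2h}}e^{\frac ihu\cdot\xi-\frac i{2h}x\cdot\xi}$$
is the coherent state at $X$. Thus $V_\Lambda\varphi(X)=e^{|X|^2/4h}\langle\varphi,\Psi_X\rangle$, and
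$$V_\Lambda\varphi(X)\,\overline{V_\Lambda\psi(X)}\,d\mu_\Lambda(X)=(2\pi h)^{-n}\langle\varphi,\Psi_X\rangle\langle\Psi_X,\psi\rangle\,dX.\tag{2.2}$$

*C. Anti-Wick operators.*

For a bounded Borel function $G$ on $B(\Gamma)^2$, the operator $Op_h^{AW}(G)$ in $\mathcal H(\Gamma)$ is defined by
$$\langle Op_h^{AW}(G)f,g\rangle=\int_{B(\Gamma)^2}G\ V_\Gamma f\ \overline{V_\Gamma g}\ d\mu_\Gamma.\tag{2.3}$$
Since $V_\Gamma$ is an isometry,
$$\Vert Op_h^{AW}(G)\Vert\le\Vert G\Vert_\infty.\tag{2.4}$$

## 3. Hybrid operators and the main theorem.

Let $\Lambda\subseteq\Gamma$ be finite, with $n$ elements. A point of $B(\Gamma)^2$ is written $(X,Z)$, with $X\in(\mathbb R^\Lambda)^2$ and $Z\in B(\Lambda^c)^2$. The Wigner function of $\varphi,\psi\in\mathcal S(\mathbb R^\Lambda)$ is the Schwartz function
$$W(\varphi,\psi)(x,\xi)=(2\pi h)^{-n}\int_{\mathbb R^\Lambda}e^{-\frac iht\cdot\xi}\,\varphi\Big(x+\frac t2\Big)\overline{\psi\Big(x-\frac t2\Big)}\,dt.\tag{3.1}$$
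Formula (1.1) means that $\langle Op_h^{weyl}(F)\varphi,\psi\rangle=\int F\,W(\varphi,\psi)\,dX$.

A *product vector* is an element $\varphi\otimes f'$ of $\mathcal H(\Gamma)$ with $\varphi\in\mathcal S(\mathbb R^\Lambda)$ and $f'\in\mathcal H(\Lambda^c)$. Product vectors span a dense subspace.

**Definition 3.1.** *For a bounded Borel function $G$ on $B(\Gamma)^2$ and product vectors $f=\varphi\otimes f'$, $g=\psi\otimes g'$, set*
$$Q^\Lambda(G)(f,g)=\int G(X,Z)\,W(\varphi,\psi)(X)\,V_{\Lambda^c}f'(Z)\,\overline{V_{\Lambda^c}g'(Z)}\,dX\,d\mu_{\Lambda^c}(Z).\tag{3.2}$$
*If a bounded operator in $\mathcal H(\Gamma)$ has these matrix elements, it is unique and is denoted by $Op_h^{hyb,\Lambda}(G)$.*

This is the description (5.5)-(5.6) of [A-J-N1]. Section 6 shows that the operator also satisfies the integral formula of their Definition 5.1 for all $f$ and $g$. Note that (3.2) integrates $G$ against a finite complex measure, so Fubini's theorem applies to it freely.

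**Theorem 3.2.** *Let $h>0$ and let $F$ satisfy $H_2(M,\varepsilon)$. For $E\subseteq\Gamma$, set $P(E)=\prod_{j\in E}(1+h\varepsilon_j^2/2)^2$.*

*a) For every finite $\Lambda$, the operator $Op_h^{hyb,\Lambda}(F)$ exists and its norm is at most $MP(\Lambda)$.*

*b) For finite sets $\Lambda\subseteq\Lambda'$,*
$$\Vert Op_h^{hyb,\Lambda'}(F)-Op_h^{hyb,\Lambda}(F)\Vert\le M\big(P(\Lambda')-P(\Lambda)\big).$$

*c) Suppose that $\sum_j\varepsilon_j^2<\infty$. For every increasing sequence $(\Lambda_p)$ of finite sets with union $\Gamma$, the operators $Op_h^{hyb,\Lambda_p}(F)$ converge in $\mathcal L(\mathcal H(\Gamma))$. The limit $Op_h^{weyl}(F)$ is the same for all such sequences, and*
$$\Vert Op_h^{weyl}(F)\Vert\le M\prod_{j\in\Gamma}\Big(1+\frac{h\varepsilon_j^2}2\Big)^2.\tag{3.3}$$

Theorem 1.1 is point a) with $\Lambda=\Gamma=\{1,\dots,n\}$.

## 4. Decomposition of the symbol.

For real $z$ and $w$, set $\gamma(z)=(\pi h)^{-1/2}e^{-z^2/h}$ and $\chi_w(z)=e^{iwz}$.

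**Lemma 4.1.** *There is a probability measure $\nu$ on $\mathbb R$, depending only on $h$, such that every $G\in C^2(\mathbb R)$ with $G$ and $G''$ bounded satisfies*
$$G=\gamma*G-\frac h2\int_{\mathbb R}(\chi_w\gamma)*G''\,d\nu(w).\tag{4.1}$$

*Proof.* By Taylor's formula, for $t>0$,
$$G(x+t)+G(x-t)-2G(x)=\int_{-t}^t(t-|z|)\,G''(x-z)\,dz.$$
Multiply by $\gamma(t)$ and integrate over $t>0$. This gives $\gamma*G-G=r*G''$ where, putting $t=|z|+s$,
$$r(z)=\int_0^\infty s\,\gamma(|z|+s)\,ds=\frac h2\,\gamma(z)\int_0^\infty e^{-2s|z|/h}\ \frac{2s}he^{-s^2/h}\,ds.$$
For $c>0$, the function $e^{-c|z|}$ is the characteristic function of the Cauchy law $\frac{c\,dw}{\pi(c^2+w^2)}$. Let $\nu$ be the mixture of these laws, with $c=2s/h$, against the probability measure $\frac{2s}he^{-s^2/h}ds$ on $(0,\infty)$. Then $r=\frac h2\int\chi_w\gamma\,d\nu(w)$. $\square$

For $E\subseteq\Gamma$, let $\widehat E=E\times\{1,2\}$ index the real coordinates: $X_{(j,1)}=x_j$ and $X_{(j,2)}=\xi_j$. Set $\varepsilon_{(j,1)}=\varepsilon_{(j,2)}=\varepsilon_j$. For a finite $A\subseteq\widehat\Gamma$, let
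$$D_A=\prod_{k\in A}\frac{\partial^2}{\partial X_k^2},\qquad\nu_A=\nu^{\otimes A}.$$
Vectors $w\in\mathbb R^A$ are extended by zero outside $A$, and $\chi_w(X)=e^{iw\cdot X}$. In particular, $D_\emptyset=I$ and $\nu_\emptyset$ is the unit mass at $0$.

For a finite $\Lambda$, set $\gamma_\Lambda(X)=\prod_{k\in\widehat\Lambda}\gamma(X_k)$. The convolutions below act on the variable $X\in\mathbb R^{\widehat\Lambda}$, with $Z$ fixed.

**Proposition 4.2.** *If $F$ satisfies $H_2(M,\varepsilon)$ and $\Lambda$ is finite, then, at every point of $B(\Gamma)^2$,*
$$F=\sum_{A\subseteq\widehat\Lambda}\Big(-\frac h2\Big)^{|A|}\int(\chi_w\gamma_\Lambda)*D_AF\ d\nu_A(w).\tag{4.2}$$

*Proof.* Apply (4.1) to $F$ in one coordinate. Then apply it in the next coordinate to the functions $D_AF$ standing under the integrals, and continue until $\widehat\Lambda$ is exhausted. The set $A$ records the coordinates in which the second term of (4.1) was taken. No coordinate is differentiated more than twice, so all the derivatives which occur are bounded and continuous. All the measures are finite, so the integrals may be reordered. $\square$

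## 5. Proof of Theorem 3.2.

For $w=(a,b)\in(\mathbb R^\Lambda)^2$, define
$$(U_w\varphi)(u)=e^{\frac i2a\cdot u+\frac{ih}8a\cdot b}\,\varphi\Big(u+\frac{hb}2\Big).\tag{5.1}$$
This operator is unitary in $L^2(\mathbb R^\Lambda)$, with adjoint $U_{-w}$. It preserves $\mathcal S(\mathbb R^\Lambda)$ and is strongly continuous in $w$. The operator $U_w\otimes I$ in $\mathcal H(\Gamma)$ is also denoted by $U_w$. It acts trivially on each factor $\mathcal H(\{j\})$ with $a_j=b_j=0$, so it depends only on $w$ and not on $\Lambda$.

**Lemma 5.1.** *For $\varphi,\psi\in\mathcal S(\mathbb R^\Lambda)$,*
$$\big(\gamma_\Lambda*W(\varphi,\psi)\big)(X)=(2\pi h)^{-n}\langle\varphi,\Psi_X\rangle\langle\Psi_X,\psi\rangle,\tag{5.2}$$
$$\chi_w\,W(\varphi,\psi)=W(U_w\varphi,U_{-w}\psi).\tag{5.3}$$

*Proof.* The convolution in $\xi$ multiplies $e^{-it\cdot\xi/h}$ by $e^{-|t|^2/4h}$. Hence the left side of (5.2) equals
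$$(2\pi h)^{-n}\iint\Big[(\pi h)^{-n/2}e^{-\frac{|x-y|^2}h-\frac{|t|^2}{4h}-\frac iht\cdot\xi}\Big]\varphi\Big(y+\frac t2\Big)\overline{\psi\Big(y-\frac t2\Big)}\,dy\,dt.$$
In the variables $v=y+t/2$ and $u=y-t/2$, the bracket is $\overline{\Psi_X(v)}\,\Psi_X(u)$. This proves (5.2). Next,
$$(U_w\varphi)\Big(x+\frac t2\Big)\overline{(U_{-w}\psi)\Big(x-\frac t2\Big)}=e^{ia\cdot x}\,\varphi\Big(x+\frac{t+hb}2\Big)\overline{\psi\Big(x-\frac{t+hb}2\Big)}.$$
Taking $t+hb$ as the variable in (3.1) produces the factor $e^{ib\cdot\xi}$, which proves (5.3). $\square$

**Proposition 5.2.** *For a bounded Borel function $G$ on $B(\Gamma)^2$, for $w\in\mathbb R^{\widehat\Lambda}$ and for product vectors $f$ and $g$,*
$$Q^\Lambda\big((\chi_w\gamma_\Lambda)*G\big)(f,g)=\langle U_w\,Op_h^{AW}(\chi_{-w}G)\,U_wf,\,g\rangle.\tag{5.4}$$

*Proof.* Suppose first that $w=0$. Since $\gamma_\Lambda$ is even, the convolution can be moved from $G$ to $W(\varphi,\psi)$ in (3.2). By (5.2) and (2.2), the result is the integral (2.3).

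For any $w$, one has $(\chi_w\gamma_\Lambda)*G=\chi_w\cdot\big(\gamma_\Lambda*(\chi_{-w}G)\big)$. By (5.3) and the first case, the left side of (5.4) is therefore
$$Q^\Lambda\big(\gamma_\Lambda*(\chi_{-w}G)\big)(U_wf,U_{-w}g)=\langle Op_h^{AW}(\chi_{-w}G)U_wf,\,U_{-w}g\rangle.\qquad\square$$

*End of the proof of Theorem 3.2.* For a finite $A\subseteq\widehat\Gamma$, define
$$R_A=\Big(-\frac h2\Big)^{|A|}\int U_w\,Op_h^{AW}(\chi_{-w}D_AF)\,U_w\,d\nu_A(w).$$
The integral is taken in the weak sense. Its integrand is uniformly bounded, and it is weakly continuous in $w$ by dominated convergence in (2.3) and the strong continuity of $U_w$. By (2.4) and $H_2(M,\varepsilon)$,
$$\Vert R_A\Vert\le M\,m_A,\qquad m_A=\prod_{k\in A}\frac{h\varepsilon_k^2}2.\tag{5.5}$$
Insert (4.2) into (3.2) and apply (5.4) with $G=D_AF$. This shows that $Op_h^{hyb,\Lambda}(F)$ exists and that
$$Op_h^{hyb,\Lambda}(F)=\sum_{A\subseteq\widehat\Lambda}R_A,\tag{5.6}$$
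which is (1.4). Since $\sum_{A\subseteq\widehat\Lambda}m_A=P(\Lambda)$, point a) follows.

The operators $R_A$ do not depend on $\Lambda$. The difference in b) is thus the sum of the $R_A$ over the sets $A$ contained in $\widehat{\Lambda'}$ but not in $\widehat\Lambda$. The corresponding $m_A$ add up to $P(\Lambda')-P(\Lambda)$, which proves b).

If $\sum_j\varepsilon_j^2<\infty$, the sum of the $m_A$ over all finite $A$ is $P(\Gamma)<\infty$. The family $(R_A)$ is then absolutely summable in $\mathcal L(\mathcal H(\Gamma))$. Each finite $A$ is contained in $\widehat{\Lambda_p}$ for large $p$. Hence, for every sequence $(\Lambda_p)$ as in c), the sums (5.6) converge in norm to
$$Op_h^{weyl}(F)=\sum_{A\subseteq\widehat\Gamma,\ A\text{ finite}}R_A.\tag{5.7}$$
The norm of this operator is at most $MP(\Gamma)$. $\square$

## 6. Comparison with the original formulation.

Nothing in this section is needed for Theorem 3.2. It translates that theorem into the terms of [A-J-N1].

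*A. Hypotheses and constants.*

Hypothesis $H_4(M,\varepsilon)$ implies $H_2(M,\varepsilon)$, and a summable family is square summable. So Theorem 3.2 c) applies in both cases of the original theorem.

Write $(1+h\varepsilon_j^2/2)^2=1+c_j$. For $0<h\le1$,
$$c_j\le\frac54\,h\,\varepsilon_j^2\max(1,\varepsilon_j^2)\le\frac54\min\big(K_2\sqrt h\,\varepsilon_j,\ K_4h\,\varepsilon_j^2\big).$$
Adding the points of $\Lambda'\setminus\Lambda$ one at a time also gives
$$P(\Lambda')-P(\Lambda)\le P(\Lambda')\sum_{j\in\Lambda'\setminus\Lambda}c_j.$$
Points a), b) and c) therefore imply Theorems 5.2, 5.3 and 5.4 of [A-J-N1], including (1.3), with $225\pi$ replaced by $5/4$.

*B. The Segal Bargmann transform.*

In [A-J-N1], the transform is written $J_{Eh}^\Phi W_E$. Here $W_E$ is the second quantization of $u\mapsto(u,-iu)/\sqrt2$, and the Segal isomorphism $J^\Phi_{Eh}$ turns symmetric products into Wick products. By these definitions, $e_\alpha$ is sent to $(\alpha!)^{-1/2}$ times the Wick product of the $\zeta_j$, each repeated $\alpha_j$ times. All the contractions $\int\zeta_j\zeta_l\,d\mu_E$ vanish, so this Wick product is the ordinary product ([J], Chapter 3). Thus $J_{Eh}^\Phi W_E=V_E$.

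*C. The hybrid operators.*

For $f\in\mathcal H(\Gamma)$, set $\widetilde f(X,Z)=e^{-|X|^2/4h}V_\Gamma f(X,Z)$. This function has norm $(2\pi h)^{n/2}\Vert f\Vert$ in $L^2(dX\,d\mu_{\Lambda^c})$. For $f=\varphi\otimes f'$, it equals $\langle\varphi,\Psi_X\rangle V_{\Lambda^c}f'(Z)$. Definition 5.1 of [A-J-N1] prescribes the matrix elements
$$(2\pi h)^{-2n}\int K_Z(X,Y)\,\widetilde f(X,Z)\,\overline{\widetilde g(Y,Z)}\,dX\,dY\,d\mu_{\Lambda^c}(Z),\tag{6.1}$$
where $K_Z(X,Y)=\langle Op_h^{weyl}(F(\cdot,Z))\Psi_X,\Psi_Y\rangle$.

**Proposition 6.1.** *If $F$ satisfies $H_2(M,\varepsilon)$, then, for all $f,g\in\mathcal H(\Gamma)$, the integral (6.1) converges absolutely and equals $\langle Op_h^{hyb,\Lambda}(F)f,g\rangle$.*

*Proof.* Since $|\langle\Psi_X,\Psi_Y\rangle|=e^{-|X-Y|^2/4h}$, formulas (2.2) and (2.3) give, in $L^2(\mathbb R^\Lambda)$,
$$|\langle Op_h^{AW}(G)\Psi_X,\Psi_Y\rangle|\le\Vert G\Vert_\infty\,e^{-|X-Y|^2/8h}.$$
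Up to a phase, $U_{\pm w}\Psi_X=\Psi_{X\pm w'}$, where $w'=\frac h2(-b,a)$. Applying (5.6) to $F(\cdot,Z)$, with $\Lambda$ in the role of $\Gamma$, one gets
$$|K_Z(X,Y)|\le M\sum_{A\subseteq\widehat\Lambda}m_A\int e^{-|X-Y+2w'|^2/8h}\,d\nu_A(w).$$
The right side is an integrable function of $X-Y$, independent of $Z$. By the Young and Cauchy-Schwarz inequalities, (6.1) converges absolutely and is a bounded sesquilinear form in $(f,g)$.

By (2.2) and the isometry of $V_\Lambda$, one has $\varphi=(2\pi h)^{-n}\int\langle\varphi,\Psi_X\rangle\Psi_X\,dX$ weakly, and likewise for $\psi$. The operator $Op_h^{weyl}(F(\cdot,Z))$ is bounded by Theorem 1.1. For product vectors, integrating (6.1) in $X$ and $Y$ therefore gives (3.2). The general case follows by linearity and density. $\square$
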